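\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\s{\mathbb{S}}
\def\r{\mathbb{R}}
\def\z{\mathbb{Z}}
\def\c{\mathbb{C}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Stability of minimal Lagrangian surfaces in $\s^2\times\s^2$]{A short proof of the stability theorem for minimal Lagrangian surfaces in $\s^2\times\s^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Castro and Urbano which singles out a sphere, a torus and a Klein bottle among the compact minimal Lagrangian surfaces of $\s^2\times\s^2$ by stability and index. The argument removes the bound on the genus in the orientable case, and its first step recovers their local description of these surfaces as Gauss maps.
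\end{abstract}

\maketitle

\section{Introduction}
For a minimal Lagrangian submanifold of an Einstein-K\"ahler manifold, the second variation of the volume depends only on the spectrum of the induced metric [O]. Stability thus becomes a question about small eigenvalues of the Laplacian, and it is natural to ask for which submanifolds there are fewest of them.

In $\s^2\times\s^2$ this question was studied by Castro and Urbano [CU]. Three surfaces stand out: the sphere ${\bf M}_0=\{(p,-p)\,/\,p\in\s^2\}$, the product ${\bf T}$ of two great circles, and a Klein bottle ${\bf B}$ which carries the extremal metric of Jakobson, Nadirashvili and Polterovich [JNP]. The main theorem of [CU], their Theorem 4, characterizes these surfaces variationally. Its proof treats the topological types one by one. It combines Simon's area inequality [S] and its equality case, a self-intersection formula, meromorphic functions of low degree, the classification of the examples with constant curvature, and a computation on ${\bf B}$ with elliptic functions. It also rests on two classifications of minimal immersions by first eigenfunctions, that of El Soufi and Ilias [EI] for tori and that of El Soufi, Giacomini and Jazar [EGJ] for Klein bottles. The statement about stable surfaces was later extended beyond the Lagrangian case in [TU].

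The proof given here needs none of these results. Besides Oh's second variation formula, it uses only textbook facts. In section 2 we attach to a Lagrangian surface a pair of maps $\Psi,N$ into $\s^3$. In section 3 we normalize this pair when the surface is minimal, which at once gives the local description by Gauss maps of [CU, Theorem 3] (see Theorem \ref{Th:gauss}). In section 4 we prove the following statements about compact minimal Lagrangian surfaces (Theorem \ref{Th:main}):
\begin{quote}
{\em Only ${\bf M}_0$ is stable.}
\end{quote}
\begin{quote}
{\em A Hamiltonian stable surface is ${\bf M}_0$ or ${\bf T}$ if it is orientable, whatever its genus, and it is ${\bf B}$ if it is non orientable with $\chi\geq 0$.}
\end{quote}
\begin{quote}
{\em The torus ${\bf T}$ has index $2$. Every other unstable surface $\Sigma$ has index at least $b_1(\Sigma)+2\geq 3$, where $b_1$ is the first Betti number.}
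\end{quote}
In [CU] the orientable case of the second statement is proved for genus at most $2$, and we know of no earlier proof in higher genus. Everything except the characterization of ${\bf B}$ comes from one family of test forms, quadratic in $\Psi$ and $N$, and a count of dimensions (Proposition \ref{Prop:key}).

Several ideas are borrowed. The pair $(\Psi,N)$ is the horizontal lift familiar from the study of Gauss maps into the complex quadric; see [P], [LMVVW], [VW] and, for minimal surfaces, [KZ]. The test forms are modelled on the test functions with which do Carmo, Ritor\'e and Ros [DRR] classified the two-sided minimal hypersurfaces of index one in real projective space. Their theorem would settle the orientable case when $\Psi$ is an immersion, but here $\Psi$ may be branched and the surface may be non orientable. For Klein bottles, the rotational symmetry comes from an infinitesimal form of an argument of Montiel and Ros [MR], and the separation of variables is that of [N], [JNP] and [EGJ]. After that point, the product structure and the Lagrangian condition determine the immersion algebraically, so the integrable system analysed in [EGJ] is not needed.

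\section{Lagrangian surfaces in $\s^2\times\s^2$}
Surfaces are connected and have no boundary, and $\Delta={\rm div}\,\nabla$ on functions. We write $\langle,\rangle$ for Euclidean products and their complex bilinear extensions. Let $\omega_0$ be the area form of the unit sphere $\s^2$. An immersion $\Phi=(\phi,\psi):\Sigma\to\s^2\times\s^2$, with induced metric $g$, is {\em Lagrangian} if $\phi^*\omega_0+\psi^*\omega_0=0$. Let $\tilde\Sigma$ be the universal covering of $\Sigma$, with a fixed orientation and area form $dA$. As in [CU], the {\em associated Jacobian} $C:\tilde\Sigma\to\r$ is defined by $\phi^*\omega_0=C\,dA$.

We use the standard model of $\s^2\times\s^2$ as the Grassmannian of oriented planes of $\r^4$. An oriented orthonormal frame $\{e_1,e_2,e_3,e_4\}$ of $\r^4$ gives oriented orthonormal bases
\[
E^1_\pm=\frac{e_1\wedge e_2\pm e_3\wedge e_4}{\sqrt2},\quad
E^2_\pm=\frac{e_1\wedge e_3\pm e_4\wedge e_2}{\sqrt2},\quad
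E^3_\pm=\frac{e_1\wedge e_4\pm e_2\wedge e_3}{\sqrt2}
\]
of the two summands of $\Lambda^2\r^4=\Lambda^2_+\oplus\Lambda^2_-$. The oriented plane spanned by $e_1,e_2$ corresponds to the point $(E^1_+,E^1_-)$ in the product of the unit spheres of $\Lambda^2_+$ and $\Lambda^2_-$.

So an immersion $\Phi$ is a field $P$ of oriented planes on $\Sigma$. Take a local frame with $P={\rm span}\{e_1,e_2\}$, so that $(\phi,\psi)=(E^1_+,E^1_-)$, and put $\alpha_j=\langle de_3,e_j\rangle$, $\beta_j=\langle de_4,e_j\rangle$, $j=1,2$. Differentiation gives
\[
dE^1_\pm=-(\alpha_2\pm\beta_1)E^2_\pm-(\beta_2\mp\alpha_1)E^3_\pm ,
\]
and therefore
\begin{equation}\label{forms}
\begin{array}{c}
g=2(\alpha_1^2+\alpha_2^2+\beta_1^2+\beta_2^2),\\[1mm]
(E^1_\pm)^*\omega_0=(\alpha_1\wedge\beta_1+\alpha_2\wedge\beta_2)\pm(\alpha_1\wedge\alpha_2+\beta_1\wedge\beta_2).
\end{array}
\end{equation}
Since $\alpha_1\wedge\beta_1+\alpha_2\wedge\beta_2=-d\langle de_3,e_4\rangle$, the immersion is Lagrangian exactly when the bundle $P^\perp$ is flat.

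Assume this from now on. Then $P^\perp$ has a parallel oriented orthonormal frame $\{\Psi,N\}$ over $\tilde\Sigma$. In other words,
\[
\phi-\psi=\sqrt2\,\Psi\wedge N,\qquad d\Psi\ \hbox{and}\ dN\ \hbox{take values in }P .
\]
The map $F=\Psi+iN:\tilde\Sigma\to\c^4$ is unique up to a constant factor $e^{it}$. Let $\alpha,\beta$ be the $2\times2$ matrices of $d\Psi,dN$ in oriented orthonormal bases $\{v_1,v_2\}$ of $T\tilde\Sigma$ and $\{e_1,e_2\}$ of $P$. By (\ref{forms}), $\alpha^t\alpha+\beta^t\beta=I/2$, $\alpha^t\beta=\beta^t\alpha$ and $C=\det\alpha+\det\beta$. The first two equations say that
\begin{equation}\label{unitary}
U=\sqrt2\,(\alpha+i\beta)\quad\hbox{is a unitary matrix.}
\end{equation}
Its determinant does not depend on the oriented bases. From $U\bar U^t=I$ we also see that $\alpha\beta^t$ is symmetric, that is,
\begin{equation}\label{defS}
Sb:=\sum_k\langle dN(v_k),b\rangle\, d\Psi(v_k)=\sum_k\langle d\Psi(v_k),b\rangle\, dN(v_k),\qquad b\in\r^4 .
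\end{equation}
Equivalently, $\sum_k d\Psi(v_k)\wedge dN(v_k)=0$, and so
\begin{equation}\label{wedge}
\Delta(\Psi\wedge N)=\Delta\Psi\wedge N+\Psi\wedge\Delta N .
\end{equation}

\section{Minimal Lagrangian surfaces}
\subsection{Minimal Lagrangian surfaces as Gauss maps}
For a deck transformation $\tau$ of $\tilde\Sigma$, let $\varepsilon(\tau)=1$ if $\tau$ preserves the orientation and $\varepsilon(\tau)=-1$ otherwise.

\begin{proposition}\label{Prop:lift}
If $\Phi$ is a minimal Lagrangian immersion, then $F=\Psi+iN$ can be chosen so that $\det U\equiv1$. With this choice, $\tr(\alpha^t\beta)=0$ and
\begin{equation}\label{conf}
\alpha^t\alpha=(\det\alpha) I=\frac{1+2C}{4}\,I,\qquad \beta^t\beta=-(\det\beta) I=\frac{1-2C}{4}\,I,
\end{equation}
\begin{equation}\label{lap}
\Delta\Psi=-\left(\tfrac12+C\right)\Psi,\qquad \Delta N=-\left(\tfrac12-C\right)N,\qquad \Delta\Phi=-\Phi .
\end{equation}
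Moreover, the $4\times4$ matrix $FF^t$ satisfies $(FF^t)\circ\tau=\varepsilon(\tau)FF^t$ for every deck transformation $\tau$.
\end{proposition}
\begin{proof}
The maps $\phi$ and $\psi$ are harmonic, so $\Delta(\phi-\psi)$ is a combination of $e_1\wedge e_2$ and $\Psi\wedge N$. By (\ref{wedge}), $\Delta\Psi$ and $\Delta N$ are orthogonal to $P$.

Write $g=\rho|dz|^2$ in a local complex coordinate. Let $D$ be the connection of $P\otimes\c$ given by orthogonal projection, $(,)$ its Hermitian product and $\Omega$ its complex bilinear area form, which is parallel. We have just seen that $D_{\bar z}F_z=D_zF_{\bar z}=0$. By (\ref{unitary}), $\{F_z,F_{\bar z}\}$ is a Hermitian orthogonal basis, $(F_{\bar z},F_{\bar z})=\rho/4$ and $\Omega(F_z,F_{\bar z})=(i\rho/4)\det U$. Hence
\[
\partial_{\bar z}\,\Omega(F_z,F_{\bar z})=\Omega(F_z,D_{\bar z}F_{\bar z})
=\frac{(D_{\bar z}F_{\bar z},F_{\bar z})}{(F_{\bar z},F_{\bar z})}\,\Omega(F_z,F_{\bar z})=\frac{\rho_{\bar z}}{\rho}\,\Omega(F_z,F_{\bar z}).
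\]
Thus $\det U$ is holomorphic. Having modulus one, it is constant; this is the usual constancy of the Lagrangian angle. Multiplying $F$ by $e^{it}$ multiplies $\det U$ by $e^{2it}$, so we can arrange that $\det U=1$.

Now $U\in{\rm SU}(2)$, and so its real and imaginary parts have the form
\[
\alpha=\begin{pmatrix}p&-q\\ q&p\end{pmatrix},\qquad
\beta=\begin{pmatrix}p'&q'\\ q'&-p'\end{pmatrix},\qquad \det\alpha-\det\beta=\frac12 .
\]
This gives $\tr(\alpha^t\beta)=0$ and, as $\det\alpha+\det\beta=C$, also (\ref{conf}). The first two equations of (\ref{lap}) follow from $\langle\Delta\Psi,N\rangle=\langle\Delta N,\Psi\rangle=-\tr(\alpha^t\beta)$, $\langle\Delta\Psi,\Psi\rangle=-\tr(\alpha^t\alpha)$ and $\langle\Delta N,N\rangle=-\tr(\beta^t\beta)$. The third follows from (\ref{wedge}), because $\phi$ and $-\psi$ are the components of $\sqrt2\,\Psi\wedge N$ in $\Lambda^2_\pm$.

Finally, $F\circ\tau$ is again a parallel oriented frame, so $F\circ\tau=e^{it}F$ for some $t$. Comparing the determinants of the differentials of both sides gives $\varepsilon(\tau)=e^{2it}$.
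\end{proof}

From here on $F$ is normalized in this way. Recall that the Gauss map of an oriented surface of $\r^4$ is its field of oriented tangent planes.

\begin{theorem}[{[CU, Theorem 3]}]\label{Th:gauss}
A minimal Lagrangian immersion of a simply-connected surface with $C^2<1/4$ is the Gauss map of a minimal immersion into $\s^3\subset\r^4$.
\end{theorem}
\begin{proof}
By (\ref{conf}), $\Psi$ is a conformal immersion whose oriented tangent plane is $P$. By (\ref{lap}) it is a harmonic map into $\s^3$, and hence it is minimal.
\end{proof}

\subsection{Geometric properties}
We will use several times that an immersion between compact surfaces is a covering, and so is a diffeomorphism when the target is a sphere.

\begin{proposition}\label{Prop:rigid}
Let $\Phi$ be a minimal Lagrangian immersion of a compact surface $\Sigma$. Up to congruences:
\begin{enumerate}
\item If $C^2\equiv1/4$, then $\Phi$ is an embedding onto ${\bf M}_0$.
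\item If $C\equiv0$, then $\Phi$ is a covering of ${\bf T}$.
\item If $b_1(\Sigma)=0$, then $\Phi$ is an embedding onto ${\bf M}_0$. In particular, $\Sigma$ is not a projective plane.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By (\ref{conf}), one of $\Psi,N$ is a constant vector $n$. The reflection of $\r^4$ in $n^\perp$ fixes $e_1\wedge e_2$ and reverses $\Psi\wedge N$. It therefore induces an isometry $R:\Lambda^2_+\to\Lambda^2_-$ with $\psi=R\phi$. So $\Phi$ takes values in the graph of an isometry of $\s^2$, which is a sphere congruent to ${\bf M}_0$.

(2) From $\Delta\phi=-\phi$ we get $|d\phi|^2=1$, so $d\phi$ has constant rank one. Locally $\phi=\gamma\circ h$, where $\gamma$ is a unit speed curve and $|\nabla h|=1$. Then $-\gamma=\gamma''+(\Delta h)\gamma'$, and taking the part orthogonal to $\gamma'$ gives $\gamma''=-\gamma$. By connectedness $\phi(\Sigma)$ lies in a great circle, and the same holds for $\psi(\Sigma)$.

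(3) This is Hopf's argument. Here $\tilde\Sigma$ is a sphere. The differential $\langle\Psi_z,N_z\rangle dz^2$ is holomorphic by (\ref{lap}), so it vanishes. It is the $(2,0)$-part of the traceless symmetric tensor $\alpha^t\beta$. Hence $\alpha^t\beta=0$, and (\ref{conf}) gives $C^2\equiv1/4$.
\end{proof}

\subsection{A distinguished example}\label{sec:B}
Regard $\s^2$ as a subset of $\r\times\c$ and let
\[
{\bf B}=\{((\xi_1,\zeta_1),(\xi_2,\zeta_2))\in\s^2\times\s^2\,/\,\xi_2=-2\xi_1,\ \bar\zeta_1\zeta_2^2\in[0,\infty)\}.
\]
The rotation $(\xi_2,\zeta_2)\mapsto(-\xi_2,e^{i\pi/4}\bar\zeta_2)$ of the second factor takes this set to the one called ${\bf B}$ in [CU]. It is the image of
\[
\Phi_{\bf B}(\theta,y)=\left(\left(\tfrac12\cos\theta,\ \tfrac12\sqrt{3+\sin^2\theta}\;e^{2iy}\right),\left(-\cos\theta,\ \sin\theta\;e^{iy}\right)\right),
\]
whose induced metric is
\begin{equation}\label{metricB}
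(3+2\sin^2\theta)\left(\frac{d\theta^2}{3+\sin^2\theta}+dy^2\right).
\end{equation}
The image point determines $y$ modulo $\pi$, and once $y$ is chosen it determines $e^{i\theta}$. So $\Phi_{\bf B}$ embeds the Klein bottle obtained from $\r^2$ by the identifications $(\theta,y)\sim(\theta+2\pi,y)\sim(-\theta,y+\pi)$.

For any map of the form $\phi(x,y)=(h(x),r(x)e^{iky})$ with $h,r$ real and $h^2+r^2=1$, we have
\begin{equation}\label{moment}
\phi^*\omega_0=kr(hr'-rh')\,dx\wedge dy=-kh'\,dx\wedge dy .
\end{equation}
In particular ${\bf B}$ is Lagrangian.

\section{Second variation of minimal Lagrangian surfaces}
Let $\Phi$ be a minimal Lagrangian immersion of a compact surface $\Sigma$. The K\"ahler form identifies normal fields with $1$-forms, and Hamiltonian variations with exact $1$-forms. Since the Ricci tensor of $\s^2\times\s^2$ equals its metric, Oh's formula [O, Theorem 3.5] states that the second variation of the area along a $1$-form $\eta$ is $\int_\Sigma(|d\eta|^2+|\delta\eta|^2-|\eta|^2)$. By the Hodge decomposition, the index of $\Phi$ is
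\begin{equation}\label{index}
\Ind(\Sigma)=b_1(\Sigma)+\Ind_0(\Sigma)+\Ind_1(\Sigma),
\end{equation}
where $\Ind_0$ and $\Ind_1$ count, with multiplicity, the eigenvalues in $(0,1)$ of the Hodge Laplacian on functions and on $2$-forms respectively. They are equal when $\Sigma$ is orientable. The surface is {\em stable} if $\Ind(\Sigma)=0$ and {\em Hamiltonian stable} if $\Ind_0(\Sigma)=0$. The round sphere ${\bf M}_0$ of radius $\sqrt2$ and the flat torus ${\bf T}=\r^2/2\pi\z^2$ have first positive eigenvalue $1$. So both are Hamiltonian stable, $\Ind({\bf M}_0)=0$ and $\Ind({\bf T})=2$.

We identify a $2$-form $u\,dA$ on $\Sigma$ with the function $u$ on $\tilde\Sigma$, which satisfies $u\circ\tau=\varepsilon(\tau)u$. The Hodge Laplacian then becomes $-\Delta$, and the product of two such functions is defined on $\Sigma$. For functions or $2$-forms, possibly vector valued, put
\[
L=\Delta+1,\qquad Q(u)=\int_\Sigma(|du|^2-|u|^2),
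\]
so that $Q(u)=-\int_\Sigma\langle Lu,u\rangle$ for smooth $u$. Expansion in eigenfunctions shows:
\begin{itemize}
\item[$(*)$] {\em If $u$ is Lipschitz and its components are orthogonal to all eigenspaces with eigenvalue less than $1$, then $Q(u)\geq0$, with equality only if $u$ is smooth and $Lu=0$.}
\end{itemize}

\begin{proposition}\label{Prop:key}
Unless $\Phi$ is congruent to an embedding onto ${\bf M}_0$ or ${\bf T}$, the Hodge Laplacian on $2$-forms has at least two eigenvalues in $[0,1)$, counted with multiplicity.
\end{proposition}
\begin{proof}
Suppose that there is at most one, and let $w$ be an eigenform of the lowest eigenvalue. Write $FF^t=A_1+iA_2$, so that for $a,b\in\r^4$
\[
A_1a=\langle\Psi,a\rangle\Psi-\langle N,a\rangle N,\qquad A_2b=\langle N,b\rangle\Psi+\langle\Psi,b\rangle N .
\]
By Proposition \ref{Prop:lift} these are $\r^4$-valued $2$-forms on $\Sigma$, and they take values in $P^\perp$. Let $\perp$ denote the component in $P^\perp$. From (\ref{lap}) and (\ref{defS}),
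\begin{equation}\label{LA}
(LA_1a)^\perp=-2C\,a^\perp,\qquad LA_2b=4Sb\in P .
\end{equation}
The second equation shows that $A_2b$ is $Q$-orthogonal to every form with values in $P^\perp$. Hence
\[
Q(A_1a+A_2b)=Q(A_1a)=2\int_\Sigma C\left(\langle\Psi,a\rangle^2-\langle N,a\rangle^2\right).
\]
As a quadratic form in $a$ this has trace zero, so it is non positive on some line $\Lambda\subset\r^4$. The linear map
\[
\Lambda\times\r^4\longrightarrow\r^4,\qquad (a,b)\mapsto\int_\Sigma w\,(A_1a+A_2b),
\]
has a five-dimensional domain, so it vanishes at some $(a,b)\neq(0,0)$. By $(*)$, $L(A_1a+A_2b)=0$ for this pair.

Suppose $a\neq0$. Then $C\,a^\perp=0$ by (\ref{LA}). On the open set where $C\neq0$ we have $\langle F,a\rangle=0$, and thus $\langle dF,a\rangle=0$. By (\ref{unitary}), $a$ is orthogonal there to $P$ as well as to $P^\perp$. So this set is empty and $C\equiv0$.

Suppose $a=0$. Then $b\neq0$ and $Sb=0$. On the open set where $C^2<1/4$, the matrices $\alpha$ and $\beta$ are invertible, so $b$ is orthogonal to $P$. Thus $\langle\Psi,b\rangle$ and $\langle N,b\rangle$ are locally constant there, and (\ref{lap}) forces them to vanish, which would give $b=0$. So this set is empty and $C^2\equiv1/4$.

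By Proposition \ref{Prop:rigid}, it remains to exclude the nontrivial coverings $\r^2/2\pi G$ of ${\bf T}$, where $G$ is a proper sublattice of $\z^2$. Their eigenvalues are the numbers $|k|^2$ with $k$ in the dual lattice $G^*\supsetneq\z^2$. Reducing modulo $\z^2$, we find a non zero $k\in G^*\cap[-1/2,1/2]^2$. Then $0$ and $|k|^2$ are two eigenvalues less than $1$.
\end{proof}

The next result contains [CU, Theorem 4].

\begin{theorem}\label{Th:main}
Let $\Phi:\Sigma\to\s^2\times\s^2$ be a minimal Lagrangian immersion of a compact surface. Up to congruences:
\begin{enumerate}
\item If $\Sigma$ is stable, then $\Phi$ is an embedding onto ${\bf M}_0$.
\item If $\Sigma$ is orientable and Hamiltonian stable, then $\Phi$ is an embedding onto ${\bf M}_0$ or ${\bf T}$.
\item If $\Sigma$ is a Hamiltonian stable Klein bottle, then $\Phi$ is an embedding onto ${\bf B}$.
\item If $\Sigma$ is unstable, then either $\Phi$ is an embedding onto ${\bf T}$ and $\Ind(\Sigma)=2$, or $\Ind(\Sigma)\geq b_1(\Sigma)+2\geq3$.
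\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1), (2) and (4)]
Assume that $\Phi$ is not an embedding onto ${\bf M}_0$ or ${\bf T}$, and apply Proposition \ref{Prop:key}. If $\Sigma$ is orientable, $0$ is a simple eigenvalue on $2$-forms, so $\Ind_0=\Ind_1\geq1$. This proves (2). If $\Sigma$ is non orientable, $0$ is not an eigenvalue on $2$-forms, so $\Ind_1\geq2$. In both cases (\ref{index}) gives $\Ind(\Sigma)\geq b_1(\Sigma)+2$, and $b_1(\Sigma)\geq1$ by Proposition \ref{Prop:rigid}. Since $\Ind({\bf M}_0)=0$ and $\Ind({\bf T})=2$, parts (1) and (4) follow.
\end{proof}

\begin{proof}[Proof of (3)]
By uniformization, $\Sigma$ is the quotient of $\r^2$ by the identifications $(x,y)\sim(x+2\ell,y)\sim(-x,y+\pi)$ for some $\ell>0$, and $g=\rho\,(dx^2+dy^2)$. Hamiltonian stability means that $(*)$ applies to all functions of mean zero.

\smallskip
{\em Step 1: $\rho$ does not depend on $y$.}
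The map $\Phi_y:\Sigma\to\r^6$ is well defined. Differentiating $\Phi_{xx}+\Phi_{yy}=-\rho\Phi$ gives $L\Phi_y=-(\rho_y/\rho)\Phi$. For $c\in\r^6$ put $h=\langle\Phi,c\rangle$ and decompose $c$ orthogonally as
\begin{equation}\label{dec}
c=\tfrac12h\Phi+d\Phi(\nabla h)+c^\nu .
\end{equation}
The map $X_c=c-\frac12h\Phi$ is orthogonal to $\Phi$, and $\Delta\Phi=-\Phi$ yields $LX_c=h\Phi+c^\nu$. Therefore $u=\Phi_y+X_c$ satisfies
\[
Lu=(h-\rho_y/\rho)\Phi+c^\nu,\qquad Q(u)=-\int_\Sigma|c^\nu|^2\leq0 .
\]
The linear map $c\mapsto\int_\Sigma X_c$ is invertible, because $\langle\int_\Sigma X_c,c\rangle=\int_\Sigma|X_c|^2>0$ for $c\neq0$. Choose $c$ so that $u$ has mean zero. By $(*)$, $c^\nu=0$ and $\rho_y=h\rho$.

The tangential part of the derivative of (\ref{dec}) now reads $\nabla^2h=-\frac12h\,g$. So $\nabla h$ is a conformal field. Its lift to $\r^2=\c$ is holomorphic and doubly periodic, hence constant, and it vanishes at a maximum of $h$. Thus $h$ is constant, $h=-\Delta h=0$ and $\rho_y=0$.

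\smallskip
{\em Step 2: each factor has a single frequency in $y$.}
Call a real Lipschitz function $w(x)$ {\em $m$-admissible} if it is $2\ell$-periodic and $w(-x)=(-1)^mw(x)$. Expand a component of $\Phi$ in a Fourier series in $y$. By Step 1, the coefficients of $\cos my$ and $\sin my$ are $m$-admissible solutions of
\begin{equation}\label{ode}
w''+(\rho-m^2)w=0 .
\end{equation}
These solutions form a space of dimension at most one, since they all satisfy $w'(0)=0$ or all satisfy $w(0)=0$. Let $w_m$ span this space. If $w_m\not\equiv0$, its zeroes are simple.

For $m\geq1$ and $m$-admissible $w$, the function $w\cos my$ has mean zero on $\Sigma$. So $(*)$ gives
\[
q_m(w):=\int_0^{2\ell}\left((w')^2+(m^2-\rho)w^2\right)dx\geq0,
\]
with equality only if $w$ is a smooth solution of (\ref{ode}). Also $q_m(w_m)=0$. It follows that $w_m\equiv0$ for $m\geq3$, as otherwise $q_{m-2}(w_m)<0$. The remaining functions, when not identically zero, have these properties:
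\begin{itemize}
\item[(a)] $w_2$ has no zeroes, because $q_2(|w_2|)=0$ and so $|w_2|$ is smooth.
\item[(b)] $w_1$ vanishes exactly on $\ell\z$. It vanishes there by symmetry, and the argument of (a) applies to the $1$-admissible function equal to $|w_1|$ on $[0,\ell]$.
\item[(c)] $w_0$ changes sign, because $\int_0^{2\ell}\rho\,w_0\,dx=0$ by (\ref{ode}).
\end{itemize}
We can now write
\[
\phi=w_0c_0+w_1(c_1e^{iy}+\bar c_1e^{-iy})+w_2(c_2e^{2iy}+\bar c_2e^{-2iy}),
\]
with $c_0\in\r^3$ and $c_1,c_2\in\c^3$, taking $c_m=0$ if $w_m\equiv0$. The coefficients of $e^{4iy}$, $e^{3iy}$, $e^{2iy}$ and $e^{iy}$ in the identity $\langle\phi,\phi\rangle=1$ give
\[
\begin{array}{c}
w_2^2\langle c_2,c_2\rangle=0,\qquad w_1w_2\langle c_1,c_2\rangle=0,\\[1mm]
w_1^2\langle c_1,c_1\rangle+2w_0w_2\langle c_0,c_2\rangle=0,\qquad
w_1\left(w_0\langle c_0,c_1\rangle+w_2\langle\bar c_1,c_2\rangle\right)=0 .
\end{array}
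\]
A function that changes sign and a non zero function that does not are linearly independent. So, by (a) and (c), all six scalar products vanish. This means that the vectors $c_0,\Re c_1,\Im c_1,\Re c_2,\Im c_2$ are pairwise orthogonal, with $|\Re c_m|=|\Im c_m|$ for $m=1,2$. As they lie in $\r^3$, one of $c_1,c_2$ is zero. They are not both zero, since $w_0c_0$ vanishes somewhere. The same reasoning applies to $\psi$. After rotating each factor,
\[
\phi=(h_1(x),r_1(x)e^{ik_1y}),\qquad \psi=(h_2(x),r_2(x)e^{ik_2y}),
\]
where $k_j\in\{1,2\}$, $h_j$ is a real multiple of $w_0$, and $r_j\not\equiv0$ is a real multiple of $w_{k_j}$.

\smallskip
{\em Step 3: the Lagrangian condition.}
By (\ref{moment}), $k_1h_1+k_2h_2$ is constant. Being a multiple of $w_0$, it is zero. If $k_1=k_2$, then $h_2=-h_1$ and $r_2=\pm r_1$ with a fixed sign. In that case $\Sigma$ would cover the graph of an isometry of $\s^2$, which is impossible for a Klein bottle.

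Exchanging the factors if necessary, we therefore have $k_1=2$, $k_2=1$ and $h_2=-2h_1$. By (a) we may assume $r_1>0$, after a further rotation. Writing $-h_2+ir_2=e^{i\theta(x)}$, we obtain
\[
\Phi(x,y)=\Phi_{\bf B}(\theta(x),y).
\]
Since $\Phi$ is an immersion, $\theta'$ never vanishes, so $e^{i\theta}:\r/2\ell\z\to\s^1$ is a covering. By (b) it takes real values at exactly two points, and hence it is a diffeomorphism. Moreover $e^{i\theta(-x)}=e^{-i\theta(x)}$, because $h_2$ is even and $r_2$ is odd. Thus $(x,y)\mapsto(\theta(x),y)$ induces a diffeomorphism from $\Sigma$ to the Klein bottle of section \ref{sec:B}, and $\Phi$ is an embedding onto ${\bf B}$.
\end{proof}

\begin{remark}
The converse of (3), which [CU] takes from [JNP], can be checked in the same coordinates. Define $\theta(x)$ and $\ell$ by $\theta'=\sqrt{3+\sin^2\theta}$, $\theta(0)=0$ and $\theta(\ell)=\pi$. Then (\ref{metricB}) becomes $\rho\,(dx^2+dy^2)$ with $\rho=3+2\sin^2\theta$. Since $\theta''=\sin\theta\cos\theta$, the functions
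\[
w_0=\cos\theta,\qquad w_1=\sin\theta,\qquad w_2=\theta'
\]
solve (\ref{ode}) for $m=0,1,2$. So $\Delta\Phi_{\bf B}=-\Phi_{\bf B}$ and ${\bf B}$ is minimal.

The eigenvalues of ${\bf B}$ are those of the problems $-w''+m^2w=\lambda\rho w$ on $[0,\ell]$, with Neumann conditions for even $m$ and Dirichlet conditions for odd $m$. The functions $w_1$ and $w_2$ have no zeroes in $(0,\ell)$, and $w_0$ has one. By Sturm's theorem, $\lambda=1$ is the lowest eigenvalue for $m=1,2$ and the lowest positive one for $m=0$. Replacing $m$ by $m+2$ raises the eigenvalues, so ${\bf B}$ is Hamiltonian stable.
\end{remark}

\end{document}
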